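\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\title{Explosion of the continuous-time frog model on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuous-time frog model on an infinite, connected, locally finite graph, with i.i.d.\ numbers of particles of law $\mu$. We prove that if the model explodes on $\Z$, then it explodes a.s.\ on every graph containing $\Z$. Nothing is assumed about $\mu$ or about the degrees. This answers a question of Bezborodov, Di Persio and Kuchling. Likewise, explosion on the half-line implies explosion on every infinite graph, but there is a law which explodes on $\Z$ and not on the half-line. On nonamenable transitive graphs we obtain a sharp series test: if the balls have volume $V(n)$ and $\mu([A(n)^n,\infty))\asymp 1/V(n)$, with $A$ non-decreasing and at most quadratic, then explosion occurs if and only if $\sum_n \ln A(n)/A(n)<\infty$. On regular trees we find two explosive phases. In one, all sites are visited by the explosion time. In the other, the visited set has density zero at all times.
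\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite simple graph with a root $o$. Each site $x$ initially holds $\eta(x)$ particles. The $\eta(x)$ are independent with law $\mu$ on $\Z_+=\N\cup\{0\}$, and $\mu(0)<1$. The particles at $o$ are active, and one is added there if $\eta(o)=0$. All other particles sleep. An active particle jumps at rate one to a uniformly chosen neighbour, and wakes the particles at every site it visits. We write $\A_t$ for the set of sites visited by time $t$.

\begin{defi}
The \emph{explosion time} is $\tau=\inf\{t:\A_t\text{ is infinite}\}$. The model \emph{explodes} if $\tau<\infty$.
\end{defi}

The shape theorems of \cite{AMP02,RS04} show that the model on $\Z^d$ with one particle per site spreads linearly. Heavy tails of $\mu$ can make the spread superlinear \cite{BK20} or explosive \cite{BDK21}. Bezborodov, Di Persio and Kuchling \cite{BDPK22} gave sufficient conditions for explosion and for non-explosion on $\Z$, and raised two questions about other graphs.
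\begin{enumerate}
\item Does explosion on $\Z$ imply explosion on every connected graph with finite degrees that contains $\Z$? For $\Z^d$ this follows from a coupling in \cite{RS04,BK20}. In \cite[Section 2]{BDPK22} it is conjectured for regular trees and left open in general.
\item On $\Z$, explosion is equivalent to all particles being awake after a finite time. Can this equivalence fail on another graph, as suggested in \cite[Section 1]{BDPK22}?
\end{enumerate}
We show that the answer to both questions is yes, and we locate the explosion threshold on all nonamenable transitive graphs.

The first answer does not come from a general monotonicity principle. Added sites bring more particles, but they also divert the walks. For the frog model with death, enlarging the graph can indeed move the critical parameter in either direction \cite{FMS04}.

Explosion criteria are known for first passage percolation on spherically symmetric trees \cite{PP94,ADGO17}, for heavy-tailed branching random walks \cite{ADGO13}, and for scale-free percolation \cite{vdHK17}. In those models every edge has its own independent passage time. Here the particles of one site cover a whole ball, at a speed that depends on its radius. Recurrence of the frog model on trees is studied in \cite{HJJ17}, and heavy tails of the jumps, rather than of $\mu$, in \cite{AHS26}.

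Section~\ref{s:results} states the results. Section~\ref{s:prelim} contains notation and the ideas of the proofs. Section~\ref{s:line} studies an auxiliary first passage percolation on the line, which is used in Section~\ref{s:comp} to prove the comparison theorem. Sections \ref{s:half}, \ref{s:test} and \ref{s:tree} treat the half-line, nonamenable graphs and trees, and are independent of Sections \ref{s:line} and \ref{s:comp}.

\section{Main results and discussion}\label{s:results}

We regard $\Z$ and $\Z_+$ as nearest-neighbour graphs rooted at $0$.

\begin{thm}\label{t:comp}
Let $\LL$ be $\Z$ or $\Z_+$, and suppose that the model with law $\mu$ explodes on $\LL$ with positive probability. Then it explodes a.s.\ on every connected, locally finite graph containing $\LL$ as a subgraph, for every choice of the root.
\end{thm}

Every infinite $G$ contains $\Z_+$, so the half-line is the graph on which explosion is hardest. It is strictly harder there than on $\Z$. Thus the assumption that $G$ contains $\Z$ cannot be dropped from the first question.

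\begin{thm}\label{t:half}
Let $\mu$ be the law of $Y^Y$, where $Y$ is $\N$-valued and $\P\{Y\ge n\}=1/n$. Then a.s.\ the model explodes on $\Z$, and a.s.\ it does not explode on $\Z_+$.
\end{thm}

For comparison, \cite{BDPK22} shows that $Y^Y$ does not explode on $\Z$ when $\E Y<\infty$. Since explosion is monotone in $\eta$, the two theorems give an explicit condition valid on a large class of graphs.

\begin{cor}
If $\mu([n^n,\infty))\ge 1/n$ for all $n\in\N$, then the model explodes a.s.\ on every connected, locally finite graph containing $\Z$.
\end{cor}

We turn to vertex-transitive graphs. Let $B(x,n)$ be the ball of radius $n$ around $x$, and $V(n)=|B(o,n)|$. Recall that $G$ is \emph{nonamenable} if the outer boundary of every finite set $S$ has at least $c|S|$ sites, for some $c>0$.

\begin{thm}\label{t:test}
Let $G$ be transitive and nonamenable. Let $A\colon\N\to[3,\infty)$ be non-decreasing, with $A(n)\le n^2$ for large $n$.
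\begin{enumerate}
\item[(i)] Assume that
\[
\sum_{n}\frac{\ln A(n)}{A(n)}=\infty\qquad\text{and}\qquad \limsup_{n\to\infty}V(n)\,\mu([A(n)^n,\infty))<\infty.
\]
Then a.s.\ there is no explosion.
\item[(ii)] Assume that
\[
\sum_{n}\frac{\ln A(n)}{A(n)}<\infty\qquad\text{and}\qquad \liminf_{n\to\infty}V(n)\,\mu([A(n)^n,\infty))>0.
\]
Then the model explodes a.s.
\end{enumerate}
\end{thm}

\begin{Example}
Suppose that $\mu([n^n(\ln n)^{an},\infty))\asymp1/V(n)$. Then the model explodes a.s.\ if $a>2$, and a.s.\ does not explode if $a\le2$. The value $2$ is the same for all nonamenable transitive graphs.
\end{Example}

The last theorem answers the second question.

\begin{thm}\label{t:tree}
Let $G$ be the regular tree of degree $b+1\ge3$, and let $\mu([n^n,\infty))=b^{-\theta n+o(n)}$ with $\theta>0$. The following statements hold a.s.
\begin{enumerate}
\item[(i)] If $\theta>1$, there is no explosion.
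\item[(ii)] If $1/2<\theta<1$, the model explodes. However, for every $t<\infty$, each site is visited by only finitely many particles up to time $t$, and $|\A_t\cap B(o,n)|\le n^2b^{n/2}$ for all large $n$.
\item[(iii)] If $\theta<1/2$, the model explodes and $\A_\tau=G$.
\end{enumerate}
\end{thm}

\begin{rmk}
Phases (ii) and (iii) resemble weak and strong survival of the contact process on trees \cite{Pem92}. We do not treat $\theta=1/2$. Also, unlike Theorem~\ref{t:comp}, Theorem~\ref{t:test} does not cover every law: the tail of $\mu$ must satisfy (i) or (ii) for some $A$.
\end{rmk}

\section{Notation, preliminaries, and further discussion}\label{s:prelim}

Attach independent walks $S^{(x,j)}$, $j\in\N$, started at $x$, to each site $x$. The particles of $x$ follow the first $\eta(x)$ of them. Let $t(x,y)$ be the first time one of these walks hits $y$, and $t_x(n)$ the first time one of them has made $n$ jumps. Then $t(x,y)\ge t_x(d(x,y))$, where $d$ is the graph distance.

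A \emph{chain} is a finite or infinite sequence of distinct sites $x_0,x_1,\dots$, not necessarily adjacent. Its \emph{sources} are its sites other than the last one, and its \emph{time} is $\sum_jt(x_j,x_{j+1})$. Let $T(x,y)$ be the infimum of the times of chains from $x$ to $y$. We set
\[
\A_t=\{y:T(o,y)\le t\},\qquad \tau(x)=\inf\{t:\ T(x,y)\le t\text{ for infinitely many }y\}.
\]
This defines $\A_t$ after the explosion as well. The particle added at $o$ is counted only when the process is started from $o$. In upper bounds it costs at most a constant factor, because $\eta(o)\vee1$ is stochastically dominated by $\eta(o)$ conditioned to be positive.

The particles of one site visit finitely many sites in bounded time. By K\"onig's lemma, $\tau(x)<\infty$ therefore implies that there is an infinite chain from $x$ with finite time.

We use two elementary estimates. First,
\begin{equation}\label{e:upper}
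\P\{t_x(n)\le t\mid\eta(x)=k\}\le k\,t^n/n!\le k(et/n)^n.
\end{equation}
Second, for $s\le1$, a walk follows a given path $x_0,\dots,x_n$ with all $n$ holding times at most $s$ with probability at least
\begin{equation}\label{e:lower}
\prod_{i<n}\frac{s}{2\deg x_i}.
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line.

The following lemma reduces a.s.\ explosion to explosion from a site with many particles.

\begin{lem}\label{l:ignite}
Let $\mu$ have unbounded support, and let $W$ be a set of sites of which a walk from $o$ a.s.\ visits infinitely many. Let $F_y^N$ be the event that $\tau(y)\ge1$ after $\eta(y)$ is replaced by $N$. If $\varepsilon_N:=\sup_{y\in W}\P(F^N_y)\to0$, then the model explodes a.s.
\end{lem}

\begin{proof}
Write $S=S^{(o,1)}$ and condition on $S_1=w$. Let $y_1,y_2,\dots$ be the distinct sites of $W\setminus\{o\}$ visited by $S$ after time $1$. This sequence is independent of $\eta$ and of all the walks on $[0,1]$, and these determine the events $F_y^N$. Moreover, $\eta(y)$ is independent of $F_y^N$.

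Let $p=\mu([N,\infty))$ and $J=\lceil M/p\rceil$, where $M>0$. Suppose there is no explosion. Then either $\eta(y_i)<N$ for all $i\le J$, or $\{\eta(y_i)\ge N\}\cap F^N_{y_i}$ occurs for some $i\le J$. Hence
\[
\P\{\tau=\infty\mid S_1=w\}\le e^{-M}+(M+1)\varepsilon_N/\P\{S_1=w\}.
\]
Let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\emph{Ideas of the proof of Theorem~\ref{t:comp}.} A site of degree $D$ lets through only about $1/D$ of the particles heading along a given path, and $D$ may be arbitrarily large. As we have no criterion for explosion on $\LL$ to work with, we extract two consequences of explosion directly. The first is that explosion persists if every step of a chain is charged for twelve extra jumps. The second is a lower bound on the tail of $\mu$.

We then embed $\LL$ in $G$ so that a site of degree $D$ contributes about $\ln D$ of its neighbours to the line. This pays for the large degrees in the middle of a step. The extra jumps pay for moderate degrees at the ends of a step. If a degree at an end is too large even for that, the tail bound lets us recruit enough new particles among the neighbours of the offending site. The search for ever richer sites in this last argument is in the spirit of \cite{ADGO13,vdHK17}.

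\section{First passage percolation on the line}\label{s:line}

In this section and the next we assume that the model explodes on $\LL$ with positive probability. Set
\[
\chi(k,n)=n\,k^{-1/n}\quad(k\ge1),\qquad \chi(0,n)=\infty.
\]
This is roughly the time until one of $k$ walks has made $n$ jumps. It is non-decreasing in $n$ and non-increasing in $k$.

Given random weights $w(a,b)\ge0$, $a,b\in\LL$, let $D^w_r(x)$ be the infimum of the total weights of chains from $I_r=[-r,r]\cap\LL$ to $x$. We call $w$ \emph{fast} if $\sup_xD^w_r(x)\to0$ in probability as $r\to\infty$.

\begin{prop}\label{p:fast}
For every $K\in\N$ the weights $\chi(\eta(a),|b-a|+K)$ are fast.
\end{prop}

\begin{proof}
\emph{Step 1: the weights $w_0(a,b)=t_a(|b-a|)$ are fast.} Since $w_0\le t$, with positive probability there is an infinite chain of finite $w_0$-weight. The functions $t_a(\cdot)$ are i.i.d., and the existence of such a chain that is unbounded above is a tail event. On $\Z$ it has the same probability as its mirror image. So a.s.\ there is a chain $(a_j)$ of finite weight that is unbounded above, and, on $\Z$, one that is unbounded below.

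Let $|a_J|\le r<x$. Follow the chain from $a_J$ until it first lands in $[x,\infty)$, and shorten the last step so that it ends at $x$. This gives $D_r^{w_0}(x)\le\sum_{j\ge J}w_0(a_j,a_{j+1})$. Negative $x$ are handled in the same way.

\emph{Step 2: reduction to one side.} Let $w_1(a,b)=\chi(\eta(a),|b-a|+K)/(4e)$. Suppose that $w(a,b)=w_0(a,b)$ for $b>0$, and that for each $b\le0$ the function $w(\cdot,b)$ is $w_0(\cdot,b)$ or $w_1(\cdot,b)$. Let $w'$ equal $w_1$ for $b>0$ and $w$ for $b\le0$. We will show that if $w$ is fast, then so is $w'$. Apply this to $w_0$ and, when $\LL=\Z$, once more after a reflection. Steps into $0$ play no role in $D_r$, so the proposition follows.

Let $\kappa_a=\sup\{n:t_a(n)<\chi(\eta(a),n)/(4e)\}$, with $\sup\varnothing=0$. By \eqref{e:upper},
\[
\P\{\kappa_a\ge n\}\le\sum_{j\ge n}4^{-j}\le2^{-n}.
\]
Call $a$ \emph{slow} if $t_a(1)\wedge w_1(a,a+1)\ge\delta$, where $\delta>0$ is so small that this has probability at least $3/4$. Every step out of a slow site has $w$-weight at least $\delta$.

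\emph{Step 3: the cost of overshooting.} Fix $r$ and write $D=D^w_r$. For $r\le y<x$, let $D(y;x)$ be defined like $D(x)$, but using only chains whose sources lie in $(-\infty,y]$. Shortening steps as in Step~1 shows that $D$ is non-decreasing on $[r,\infty)$ and that $D(x)=D(x-1;x)$. Consequently
\[
\Gamma(y,x):=D(y;x)\wedge\delta-D(y)\wedge\delta
\]
is non-negative and depends only on the particles of sites in $(-\infty,y]$.

If all sites strictly between $y$ and $x$ are slow, then $D(y;x)\wedge\delta=D(x)\wedge\delta$. This event is independent of $\Gamma(y,x)$, so
\[
(3/4)^k\,\E\Gamma(y,y+k)\le\E[D(y+k)\wedge\delta-D(y)\wedge\delta].
\]
Put $\beta_r=\E[\sup_xD(x)\wedge\delta]$, which tends to $0$ as $r\to\infty$. Summing over $y$ and telescoping, we get
\begin{equation}\label{e:tele}
\sum_{y\ge r}\E\Gamma(y,y+k)\le k(4/3)^k\beta_r.
\end{equation}

For $x>r$, let $y(x)$ be the largest $y\in[r,x-1]$ such that $a+\kappa_a<x+K$ for all $a\in(r,y]$. Set
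\[
\Gamma_x=\Gamma(y(x),x+K),\qquad \Sigma=\sum_{x>r}\Gamma_x.
\]
If $y(x)=y<x-1$, then $\kappa_{y+1}\ge x+K-y-1$, and $\kappa_{y+1}$ is independent of $\Gamma(y,x+K)$. By \eqref{e:tele},
\[
\E\Sigma\le\beta_r\Big[(K+1)(4/3)^{K+1}+\sum_{k>K+1}2^{1-k}k(4/3)^k\Big]\le C\beta_r.
\]

\emph{Step 4: comparison.} With probability tending to one as $r\to\infty$,
\begin{equation}\label{e:good}
\sup_xD(x)+\Sigma<\delta\qquad\text{and}\qquad a+\kappa_a\le2r\ \text{ for all }a\le r.
\end{equation}
Assume \eqref{e:good} and write $D'=D^{w'}_{2r}$. We prove by induction that
\begin{equation}\label{e:ind}
D'(x)\le D(x)+\sum_{r<x'\le x}\Gamma_{x'},\qquad x\ge-r.
\end{equation}
For $x\le2r$ the left side vanishes. Let $x>2r$ and $y=y(x)$. By \eqref{e:good} the truncation in $\Gamma_x$ has no effect, so
\[
D(y;x+K)=D(y)+\Gamma_x\le D(x)+\Gamma_x.
\]

Take any chain admitted in $D(y;x+K)$, and let $H$ be its $w$-weight. Let $a$ be its last site in $[-r,y]$. The part of the chain after $a$ has weight at most $H-D(a)$. All steps of this part except the last end at negative sites, so they have the same weight under $w'$. The last step goes from some $a'\le y$ to $x+K$. We have $\kappa_{a'}<x+K-a'$, by \eqref{e:good} if $a'\le r$ and by the choice of $y$ otherwise. Therefore
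\[
w(a',x+K)=t_{a'}(x+K-a')\ge w_1(a',x)=w'(a',x).
\]
Redirecting the last step to $x$ gives $D'(x)\le D'(a)+H-D(a)$. Apply \eqref{e:ind} to $a<x$ and take the infimum over chains. This proves \eqref{e:ind} for $x$.

For $x<-r$, split a chain at its last site in $[-r,\infty)$ in the same way. We obtain $\sup_xD'(x)\le\sup_xD(x)+\Sigma$, and the right side tends to $0$ in probability.
\end{proof}

\begin{cor}\label{c:start}
For every $\varepsilon>0$ there is $N_0$ with the following property. If $\eta(0)$ is replaced by $N\ge N_0$, then with probability at least $1-\varepsilon$ every site of $\LL$ is the end of a chain $(a_j)$ from $0$ with
\begin{equation}\label{e:cheap}
\sum_j\chi(\eta(a_j),|a_{j+1}-a_j|+12)\le\varepsilon.
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition~\ref{p:fast} with $K=12$, and choose $r$ with $\P\{\sup_xD_r(x)\ge\varepsilon/2\}\le\varepsilon/2$. Then choose $N_0$ with $\chi(N_0,r+12)\le\varepsilon/2$ and $\mu([N_0,\infty))\le\varepsilon/2$.
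\end{proof}

\begin{lem}\label{l:tail}
For all large $m$ we have $\mu([2^{3m^2},\infty))\ge2^{-m/4}$.
\end{lem}

\begin{proof}
Suppose this fails for infinitely many $m$, and let $m\to\infty$ along these values. Put $k=2^{3m^2}$, $r=\lfloor2^{m/4}\rfloor$ and $\ell=48m$, so that $k^{-1/\ell}=2^{-m/16}$. For large $m$, with probability at least $e^{-3}$ we have $\eta<k$ throughout $I_r$.

Choose $M\ge1$ with $\mu([0,M])^{48}\ge2^{-1/16}$. Call an interval of $\ell$ sites a \emph{gap} if $\eta\le M$ on it. A given interval is a gap with probability at least $2^{-m/16}$. So, with probability tending to one, $(r/2,r)$ contains at least $2^{m/8}$ disjoint gaps, and so does $(-r,-r/2)$ if $\LL=\Z$.

By Proposition~\ref{p:fast}, with probability tending to one there is a chain from $I_{\lfloor r/2\rfloor}$ to the complement of $I_r$ whose weight under $\chi(\eta(a),|b-a|)$ is less than $1/M$. Stop it at its first exit from $I_r$. For large $m$ all these events occur together with positive probability.

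No source of the chain lies in a gap, as a step from there has weight at least $1/M$. Hence the chain jumps over all the chosen gaps on one side. A step over $j\ge1$ of them has length at least $j\ell$, and so has weight at least $jk^{-1/\ell}$. The total weight is then at least $2^{m/8}2^{-m/16}>1$, a contradiction.
\end{proof}

\section{Proof of the comparison theorem}\label{s:comp}

Let $W$ be the set of sites of $G$ which are the image of $0$ under some embedding of $\LL$ in $G$. Fix $y\in W$ and an integer $R\ge2$, and replace $\eta(y)$ by $N$.

\subsection{Embedding the line}

Call a site \emph{heavy} if its degree is at least $128$, and \emph{light} otherwise. In this section a path may repeat sites.

For $\LL=\Z$, consider the paths $(x_i)_{-p\le i\le p'}$ such that $x_0=y$, both ends are at distance $R$ from $y$, and no light site occurs with both a positive and a negative index. For $\LL=\Z_+$, take $p=0$ and require only $d(y,x_{p'})=R$. Such paths exist because $y\in W$. Fix a shortest one.

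Each of its halves $i\ge0$ and $i\le0$ is self-avoiding, since a loop could be erased. In particular, $y$ and the light sites occur at most once. Moreover,
\begin{equation}\label{e:six}
\text{a site that is heavy or off the path is adjacent to $x_i$ for at most six indices $i$.}
\end{equation}
Indeed, if such a site $u$ were adjacent to $x_i$ and $x_j$ in the same half with $j-i\ge3$, the shortcut $x_i,u,x_j$ would give a shorter admissible path.

By \eqref{e:six}, a heavy $x_i$ has at least $\deg x_i-6$ neighbours off the path, and each of them is adjacent to at most six indices. For $D\ge128$ we have $2\lceil\log_2D\rceil\le(D-6)/6$. By Hall's theorem, we can assign to every index $i$ with $x_i$ heavy a family of $\lceil\log_2\deg x_i\rceil$ pairs of off-path neighbours of $x_i$, with all the assigned sites distinct.

Go through the indices $i$ in increasing order. List the singleton $\{x_i\}$ if $x_i$ is light or $i=0$, and then list the pairs assigned to $i$, if any. We call the listed sets \emph{cells}. They are disjoint. Number them consecutively as $Z_a$, $-P\le a\le P'$, with $Z_0=\{y\}$. Every index $i$ contributes some number $n_i\ge1$ of cells, and $\deg x_i\le128^{n_i}$.

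Choose $z_a$ uniformly from $Z_a$, independently for different $a$ and of everything else. Let $\mathcal G$ be the $\sigma$-algebra generated by the numbers $\eta(z_a)$. For $a\ne0$ these numbers are i.i.d.\ with law $\mu$, and they will play the role of the configuration on $\LL$. The purpose of the random choice is that, given $\mathcal G$, a site in a pair still has probability $1/2$ of carrying an unexposed sample from $\mu$.

Let $a\ne b$ and $n=|b-a|$, and suppose that $Z_a$ and $Z_b$ come from the indices $i$ and $i'$. The \emph{route} from $z_a$ to $z_b$ goes from $z_a$ to $x_i$, along the path to $x_{i'}$, and then to $z_b$. The cells of the indices strictly between $i$ and $i'$ lie strictly between $a$ and $b$. Hence
\begin{equation}\label{e:route}
\begin{gathered}
\text{the route has at most $n+2$ jumps, and the product of the degrees along it,}\\
\text{omitting at most four factors, is at most $128^n$.}
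\end{gathered}
\end{equation}

\subsection{Crossing sites of large degree}

\begin{lem}\label{l:cross}
There is a constant $C_1$, depending only on $\mu$, such that for $a\ne b$ and $\chi=\chi(\eta(z_a),|b-a|+12)$,
\[
\P\{T(z_a,z_b)\wedge\tau(z_a)>C_1\chi\mid\mathcal G\}\le C_1\chi.
\]
\end{lem}

\begin{proof}
Condition on $\mathcal G$, $z_a$ and $z_b$. Let $n=|b-a|$ and define $v$ by $\eta(z_a)=(2^{13}v)^{n+12}$, so that $\chi=(n+12)/(2^{13}v)$. If $v$ is below a constant depending only on $\mu$, the claim is trivial for large $C_1$. So we may assume that $v$ is large. We will show that
\begin{equation}\label{e:goal}
T(z_a,z_b)\wedge\tau(z_a)\le(n+3)/v\quad\text{with probability at least }1-10/v.
\end{equation}

Partition $G$ into \emph{groups}: the cells, and the remaining sites taken singly. Under our conditioning the values of $\eta$ on different groups are independent, and the walks are independent of them. Call a site \emph{free} if it lies neither in a singleton cell nor in $Z_a\cup Z_b$. A free site $u$ has $\eta(u)\ge k$ with conditional probability at least $\frac12\mu([k,\infty))$. By \eqref{e:six}, a heavy site has at most ten neighbours that are not free.

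We explore in stages $m=m_0,m_0+1,\dots$, where $m_0=n+2+\lceil2\log_2v\rceil$. At the start of stage $m$ we have a site $u_m$, whose walks have not been examined, and a path $\gamma_m$ from $u_m$ to $z_b$ with at most $m$ jumps. Initially $u_{m_0}=z_a$ and $\gamma_{m_0}$ is the route. For $m>m_0$ we will have $\eta(u_m)\ge2^{3m^2}$. Put $s_{m_0}=1/v$, and $s_m=2^{-m}$ for $m>m_0$.

Let $h$ be the first site of $\gamma_m$ which equals $z_b$ or has degree at least $2^m$. Call a particle of $u_m$ \emph{successful} if it follows $\gamma_m$ up to $h$, then makes one more jump if $h\ne z_b$, and all these holding times are at most $s_m$. Let $\pi_m$ be the probability of success.

The sites before $h$ have degree less than $2^m$. For $m>m_0$, \eqref{e:lower} gives $\pi_m\ge2^{-(2m+1)m}$. For $m=m_0$, \eqref{e:lower} and \eqref{e:route} give
\[
\pi_{m_0}\ge(2v)^{-(n+2)}\,128^{-n}\,2^{-4m_0}.
\]
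Since $2^{m_0}\le2^{n+3}v^2$, in both cases $\eta(u_m)\pi_m\ge2^m$. By Chebyshev's inequality there are at least $2^{m-1}$ successful particles, except with probability $4\cdot2^{-m}$. If there are that many and $h=z_b$, we have reached $z_b$ and we stop.

Suppose there are that many and $h\ne z_b$. The last jumps of the successful particles lead to independent uniform neighbours of $h$. Examine these jumps one at a time for the first $2^{m-3}$ successful particles. Whenever a particle lands on a free site in a group not yet exposed, expose $\eta$ on that group.

In all stages up to and including $m$, at most $2\sum_{j\le m}2^{j-3}\le2^{m-1}$ sites are exposed in this way. As $\deg h\ge2^m$, each trial lands on a free site of an unexposed group with conditional probability at least $1/4$. By Lemma~\ref{l:tail}, each trial therefore finds such a site with $\eta\ge2^{3(m+1)^2}$ with conditional probability at least $\frac18\,2^{-(m+1)/4}$. All the trials fail with probability at most
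\[
\exp\big(-2^{m-6}\,2^{-(m+1)/4}\big)\le2^{-m}.
\]
Otherwise let $u_{m+1}$ be the first site so found. It differs from $u_{m_0},\dots,u_m$, so its walks have not been examined. Let $\gamma_{m+1}$ go from $u_{m+1}$ to $h$ and then along the rest of $\gamma_m$. It has at most $m+1$ jumps, and the next stage can begin.

The probability that some stage fails is at most $5\sum_{m\ge m_0}2^{-m}\le10/v$. If none fails, the total time used is at most
\[
\frac{n+2}{v}+\sum_{m>m_0}m2^{-m}\le\frac{n+3}v.
\]
Within this time we either reach $z_b$ or visit the infinitely many sites $u_m$. This proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
Let $0<\varepsilon<1/(2C_1)$, and take $N\ge N_0$ as in Corollary~\ref{c:start}. The \emph{ends} of $[-P,P']$ are $P'$ and, if $\LL=\Z$, also $-P$. Extend $(\eta(z_a))$ to all of $\LL$ by independent samples from $\mu$, and apply the corollary to the site $P'$. Stop the resulting chain when it first reaches or passes an end, shortening its last step. We see that, on a $\mathcal G$-measurable event of probability at least $1-\varepsilon$, some chain $(a_j)$ in $[-P,P']$ joins $0$ to an end and satisfies \eqref{e:cheap} with $\eta(z_{a_j})$ in place of $\eta(a_j)$. Choose such a chain $\mathcal G$-measurably.

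Apply Lemma~\ref{l:cross} to each of its steps and take a union bound. With probability at least $1-(C_1+1)\varepsilon$, either $\tau(y)\le C_1\varepsilon$, or a site of an end cell is reached from $y$ within time $C_1\varepsilon$. In both cases $T(y,z)\le1/2$ for some $z$ with $d(y,z)\ge R-1$. These events decrease in $R$, so
\[
\P\{\tau(y)\le1/2\}\ge1-(C_1+1)\varepsilon.
\]
Neither $N_0$ nor $C_1$ depends on $y$, and $\mu$ is unbounded by Lemma~\ref{l:tail}. By Lemma~\ref{l:ignite}, it remains to check that a walk from $o$ visits infinitely many sites of $W$.

The range of the walk is a.s.\ infinite and connected, so it contains a ray (a copy of $\Z_+$). This settles the case $\LL=\Z_+$. For $\LL=\Z$, fix a copy $\Lambda$ of $\Z$ in $G$. If the ray meets $\Lambda$ infinitely often, we are done. If not, join a tail of the ray disjoint from $\Lambda$ to $\Lambda$ by a shortest path. Together with one half of $\Lambda$, this gives a copy of $\Z$ containing a tail of the ray.
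\end{proof}

\section{The line and the half-line}\label{s:half}

We prove Theorem~\ref{t:half} using the renewal structure of one-sided Boolean percolation, also known as the firework process; see \cite{Lam70,JMZ11,GGJR14,BDPK22}, and \cite{RS23} for a two-sided version.

Given i.i.d.\ radii $\rho_a\in\Z_+$, call $x>p$ \emph{$p$-dry} if $a+\rho_a<x$ for all $a\in[p,x)$. This has probability $u(x-p)$, where
\[
u(n)=\prod_{j=1}^n\P\{\rho_0<j\}.
\]
If $x$ is $p$-dry, then $x'>x$ is $p$-dry exactly when it is $x$-dry. So the $p$-dry sites form a renewal process with renewal sequence $u$. Throughout, $\eta(a)=Y_a^{Y_a}$.

\subsection{Non-explosion on the half-line}

Let $\rho_a$ be the largest number of jumps made by a particle of $a$ by time $1/(4e)$. By \eqref{e:upper},
\[
\P\{\rho_a\ge n\}\le\P\{Y>n\}+n^n(4n)^{-n}=\frac1{n+1}+4^{-n}.
\]
Hence $u(n)\ge c/n$ and $\sum_nu(n)=\infty$, so a.s.\ there are infinitely many $0$-dry sites. A step from $a<x$ into $[x,\infty)$, where $x$ is $0$-dry, takes time more than $1/(4e)$. Every infinite chain makes infinitely many such steps. Thus there is no explosion.

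\subsection{Explosion on the line}

The point is that on $\Z$ the process is held up only if it is blocked on both sides. For large $k$ put
\[
r=2^k,\qquad s=2^{k-\lceil k^{2/3}\rceil},\qquad\varepsilon=k^{-2/3},\qquad t_k=8\cdot2^{-k^{1/3}/2}.
\]
Let $\rho_a=\lfloor(1-\varepsilon)Y_a\rfloor$ if this number is at least $s$, and $\rho_a=0$ otherwise. Then $\P\{\rho_0\ge j\}\le1/s$ for $1\le j\le s$, and $(1-\varepsilon)/(j+1)\le\P\{\rho_0\ge j\}\le1/j$ for $j\ge s$. Since $(r/s)^\varepsilon$ is bounded,
\begin{equation}\label{e:u}
c\,(1\wedge s/n)\le u(n)\le C\,(1\wedge s/n),\qquad1\le n\le2r,
\end{equation}
with constants independent of $k$. We show that the following three statements hold a.s.\ for all large $k$.

\medskip
(a) \emph{For every $a\in[-2r,2r]$, the particles of $a$ visit all of $[a-\rho_a,a+\rho_a]$ within time $t_k$.}

Let $Y_a=y$ and $\rho_a=n\ge s$, so that $y\ge s\ge2^{k/2}$. By \eqref{e:lower}, the mean number of particles making $n$ jumps straight to the right within time $t_k$ is at least
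\[
y^y\big(t_k/(4n)\big)^n\ge(y^\varepsilon t_k/4)^y\ge2^y.
\]
The same holds to the left. So (a) fails with probability at most $Cr\exp(-2^s)$, which is summable in $k$.

\medskip
For an interval $I$ of $\Z$, put $I^+=\bigcup_{a\in I}[a-\rho_a,a+\rho_a]$.

(b) \emph{If $0\in I$ and $r\le|I|<2r$, then $I^+\ne I$.}

Let $\ell=r/8$, and let $E_p$ be the event that $[p+\ell,p+2\ell)$ contains a $p$-dry site. It depends only on the sites in $[p,p+2\ell)$. By the renewal property at the first such site and \eqref{e:u},
\[
\P(E_p)\le\frac{\sum_{n=\ell}^{3\ell}u(n)}{\sum_{n=1}^{\ell}u(n)}\le\frac C{\ln(\ell/s)}\le Ck^{-2/3}.
\]
Suppose $I^+=I$ and let $x=1+\max I$. Then $E_p$ occurs for the multiple $p$ of $\ell$ with $\ell\le x-p<2\ell$. A mirror-image event occurs at the left end of $I$. Since $|I|\ge8\ell$, the two events depend on disjoint sets of sites. There are boundedly many choices for the pair, so (b) fails with probability at most $Ck^{-4/3}$, which is summable.

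\medskip
Call $a$ \emph{right-extremal} if either $\rho_a>r/2$, or $s\le\rho_a\le r/2$ and $a'+\rho_{a'}\le a+\rho_a$ for all $a'\in[a-r/4,a)$. Define \emph{left-extremal} symmetrically.

(c) \emph{The interval $[-2r,2r]$ contains at most $k^3$ extremal sites of each kind.}

Given $\rho_a=n\in[s,r/2]$, the site $a$ is right-extremal with probability $u(n+1+r/4)/u(n+1)\le Cn/r$. As $\E[\rho_a\wedge r]\le Ck$, the unconditional probability is at most $Ck/r$. By Markov's inequality, (c) fails with probability at most $C/k^2$.

\medskip
Now suppose that an interval $J_0\ni0$ of $r$ sites has been visited, and let $J_{i+1}=J_i^+$. As long as $|J_i|<2r$, each round enlarges the interval by (b), and takes time at most $t_k$ by (a).

Suppose the right end moves in such a round, and let $a\in J_i$ maximise $a+\rho_a$. Then $a$ is right-extremal, because $\rho_a\le r/2$ forces $[a-r/4,a)\subset J_i$. Different rounds give different sites $a$. The same holds on the left. By (c), the length reaches $2r$ within time $2k^3t_k$.

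The first particle visits every finite interval in finite time, and $\sum_kk^3t_k<\infty$. So the model explodes a.s. \qed

\section{Proof of the series test}\label{s:test}

Here $G$ is transitive and nonamenable, with degree $\Delta$. There are constants $g>h>0$ with
\[
e^hV(n)\le V(n+1)\le e^gV(n),\qquad n\ge0.
\]
We write $f(x)=(\ln x)/x$, which is decreasing on $[3,\infty)$.

We also use the \emph{order of discovery}. Set $x_1=o$ and $\sigma_1=0$. Let $x_{i+1}$ be the site $x\notin\{x_1,\dots,x_i\}$ minimising $\min_{j\le i}(\sigma_j+t(x_j,x))$, and let $\sigma_{i+1}$ be the minimum. Then $\sigma_i=T(o,x_i)\uparrow\tau$. The sites $x_1,\dots,x_{i+1}$ are determined by the particles of $x_1,\dots,x_i$. Given these particles, those of all the other sites keep their original independent laws.

\subsection{Non-explosion}

We may replace $A(n)$ by $A(n)\vee n$. The tail condition is preserved. The series still diverges by Cauchy condensation, because $2^kf(2^k)\to\infty$. A similar reduction is made in \cite{BDPK22}. So $n\le A(n)\le n^2$ for large $n$.

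The \emph{level} of $x$ is $L(x)=\min\{n\ge1:\eta(x)<A(n)^n\}$. By assumption, $\P\{L(x)\ge n\}\le C/V(n)$. Set
\[
\beta=g+1,\qquad\lambda_n=e\beta/f(A(n)).
\]
The sequence $\lambda_n$ is non-decreasing and tends to infinity. The next lemma shows that sites of level at most $R$ make the visited set grow at exponential rate at most $\lambda_R$.

\begin{lem}\label{l:laplace}
For all large $R$, $\ \sum_{y\ne x}\E[e^{-\lambda_Rt(x,y)};\,L(x)\le R]\le1/2$.
\end{lem}

\begin{proof}
Let $\zeta_{n,k}$ be the first time one of $\lfloor A(n)^n\rfloor$ walks has made $k$ jumps. Put
\[
\varphi_n(\lambda)=\sum_{k\ge1}V(k)\,\E e^{-\lambda\zeta_{n,k}}.
\]
The sum in the lemma is at most $C\sum_{n\le R}\varphi_n(\lambda_R)/V(n)$. Summing over the walks gives $\E e^{-\lambda\zeta_{n,k}}\le A(n)^n\lambda^{-k}$. In particular, $\varphi_n(\lambda)\to0$ as $\lambda\to\infty$. Since $\lambda_R\ge\lambda_n$ for $n\le R$, by dominated convergence it suffices to show that, for large $n$,
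\begin{equation}\label{e:phi}
\varphi_n(\lambda_n)\le CV(n)e^{-cn/\ln n}.
\end{equation}

Let $u=\ln A(n)\le2\ln n$ and $\alpha=\beta/u$. For large $n$ we have $\alpha\le1$, and $\lambda_n/\alpha=e^{u+1}$. By Jensen's inequality,
\[
\E e^{-\lambda_n\zeta_{n,k}}\le\big(e^{un-(u+1)k}\big)^\alpha=\exp\big(\beta(n-k)-\beta k/u\big).
\]
We split the sum over $k$ into three ranges.
\begin{itemize}
\item For $k\ge n$ we have $V(k)\le V(n)e^{g(k-n)}$, so these terms sum to at most $CV(n)e^{-\beta n/u}$.
\item For $n-n/(4u)<k<n$ the exponent above is at most $-\beta n/(2u)$, and $\sum_{k<n}V(k)\le CV(n)$.
\item For $k\le n-n/(4u)$ we bound the expectation by $1$. The sum of these $V(k)$ is at most $CV(n)e^{-hn/(4u)}$.
\end{itemize}
This proves \eqref{e:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:test}, (i)]
Fix $H>0$ and an integer $Q$ with $hQ\ge6g+2$. Let $E_R$ be the event that $L(x_i)\le2R$ and $t_{x_i}(5R)>H$ for all $i\le V(R)$. By \eqref{e:upper}, for large $R$,
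\[
\P(E_R^c)\le CV(R)\Big[\frac1{V(2R)}+(2R)^{4R}\Big(\frac{eH}{5R}\Big)^{5R}\Big].
\]
This is summable, so a.s.\ $E_R$ occurs for all large $R$.

Condition on the particles of $U=\{x_1,\dots,x_{V(R)}\}$, and put $s=R/\lambda_{2QR}$. Let $M$ be the number of endpoints of chains, one-site chains included, with the following properties: they start within distance $5R$ of $U$, avoid $U$, have time at most $s$, and have all sources of level at most $2QR$. The steps of a given chain are independent. By Lemma~\ref{l:laplace}, the conditional mean of $M$ is at most
\[
V(R)V(5R)\,e^{\lambda_{2QR}s}\sum_{j\ge0}2^{-j}\le2e^{(6g+1)R}.
\]
Since $V(QR)\ge e^{(6g+2)R}$, Markov's inequality and the Borel--Cantelli lemma give $M<V(QR)-V(R)$ for all large $R$, a.s.

Suppose that $\tau\le H$, that $E_R\cap E_{QR}$ occurs, and that $\sigma_{V(QR)}-\sigma_{V(R)}\le s$. For $V(R)<i\le V(QR)$, consider the chain of activations leading to $x_i$. Its first site outside $U$ lies within distance $5R$ of $U$, and the part of the chain from that site onwards is counted in $M$. Thus $M\ge V(QR)-V(R)$.

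Therefore, a.s.\ on $\{\tau\le H\}$,
\[
\sigma_{V(QR)}-\sigma_{V(R)}>\frac{R\,f(A(2QR))}{e\beta}\qquad\text{for all large }R.
\]
The sum of the right side over $R=Q^j$ diverges, by condensation. So $\P\{\tau\le H\}=0$ for every $H$.
\end{proof}

\subsection{Explosion}

\begin{proof}[Proof of Theorem~\ref{t:test}, (ii)]
The terms of the series are monotone, so $nf(A(n))\to0$. In particular $A(n)\ge n$ for large $n$. Take $n_0$ large, and set
\[
n_{j+1}=n_j+\lceil n_j/\ln n_j\rceil,\qquad s_j=4\Delta e^6/A(n_j).
\]
Call $x$ \emph{$j$-rich} if $\eta(x)\ge A(n_j)^{n_j}$. Fix $y$ and replace $\eta(y)$ by $N\ge A(n_0)^{n_0}$. For $j\ge0$ and $x\in B(y,n_j^3)$, consider two events:
\begin{enumerate}
\item[(a)] if $x$ is $j$-rich, then its particles visit all of $B(x,n_{j+2})$ within time $n_{j+2}s_j$;
\item[(b)] $B(x,n_{j+2})$ contains a $(j+1)$-rich site.
\end{enumerate}

Write $n=n_j$. Then $n_{j+2}-n\le3n/\ln n$, so $A(n)^{n_{j+2}-n}\le e^{6n}$. By \eqref{e:lower}, the mean number of particles of a $j$-rich site which reach a given site of the ball in time is at least
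\[
A(n)^n\big(2e^6/A(n)\big)^{n_{j+2}}\ge2^n.
\]
So (a) fails with probability at most $V(2n)\exp(-2^n)$. Event (b) fails with probability at most
\[
\exp\big(-cV(n_{j+2})/V(n_{j+1})\big)\le\exp\big(-ce^{hn/\ln n}\big).
\]
There are at most $e^{gn^3}$ choices of $x$. Hence all the events (a) and (b) hold with probability tending to one as $n_0\to\infty$, uniformly in $y$.

On this event we pass from $y_0=y$ successively to $j$-rich sites $y_j$ with $d(y_j,y_{j+1})\le n_{j+2}$. This is possible because $d(y,y_j)\le jn_{j+1}\le n_j^3$. All the balls $B(y_j,n_{j+2})$ are covered along the way. For $j\ge1$ we have $n_j\le C(n_j-n_{j-1})\ln A(n_j)$, and so
\[
\tau(y)\le\sum_{j\ge0}n_{j+2}s_j\le Cn_0f(A(n_0))+C\sum_{n>n_0}f(A(n)).
\]
The right side tends to $0$ as $n_0\to\infty$. Lemma~\ref{l:ignite} with $W=G$ completes the proof.
\end{proof}

\section{Two kinds of explosion on trees}\label{s:tree}

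We prove Theorem~\ref{t:tree}. Here $V(n)\asymp b^n$. By monotonicity of the tail, for every fixed $\alpha>1$,
\begin{equation}\label{e:alpha}
p_n:=\mu([n^{\alpha n},\infty))=b^{-\theta\alpha n+o(n)}.
\end{equation}
For $\theta>1$, apply Theorem~\ref{t:test}, (i), with $A(n)=n\vee3$. This gives (i). For $\theta<1$, apply Theorem~\ref{t:test}, (ii), with $A(n)=n^\alpha\vee3$ and $1<\alpha<2\wedge\theta^{-1}$. This gives explosion in (ii) and (iii).

\begin{proof}[Proof of the remaining claims in (ii)]
Fix $H>0$, and choose $\varepsilon>0$ and $\theta'$ with $1/2<\theta'<(1-\varepsilon)\theta$. Let $d(x,y)=k\ge1$ and $m=\lceil(1-\varepsilon)k\rceil$. By \eqref{e:upper},
\begin{equation}\label{e:kernel}
\P\{t(x,y)\le H\}\le\mu([m^m,\infty))+m^m(eH/k)^k\le Cb^{-\theta'k}.
\end{equation}

The kernel $\mathbf 1\{d(x,y)=k\}$ has norm at most $(k+1)b^{k/2}$ on $\ell^2(G)$. This is the familiar estimate behind Haagerup's inequality \cite{Haa79}, and we recall its proof. Fix an end of the tree, and let $\mathrm{ht}$ be the height function, increasing away from that end. At most $b^{k-j}$ sites are reached from $x$ by $j$ steps towards the end followed by $k-j$ steps away from it. Hence
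\[
\sum_{y:\,d(x,y)=k}b^{-\mathrm{ht}(y)/2}\le(k+1)b^{k/2}\,b^{-\mathrm{ht}(x)/2},
\]
and the Schur test applies.

Let $M_\lambda(x,y)=\E[e^{-\lambda t(x,y)};\,t(x,y)\le H]$ for $x\ne y$, and $M_\lambda(x,x)=0$. This kernel depends only on $d(x,y)$. By \eqref{e:kernel} and dominated convergence, its norm on $\ell^2(G)$ is at most $1/2$ for large $\lambda$. Summing over chains gives
\[
\psi(y):=\P\{T(o,y)<H\}\le Ce^{\lambda H}\sum_{j\ge0}M_\lambda^j(o,y),
\]
so $\psi\in\ell^2(G)$. By the Cauchy--Schwarz inequality, $\sum_{y\in B(o,n)}\psi(y)\le Cb^{n/2}$. Markov's inequality and the Borel--Cantelli lemma give the bound on $|\A_t\cap B(o,n)|$ for $t<H$.

Next fix a site $z$. The time $T(o,y)$ does not depend on the particles of $y$. So the mean number of sites $y$ from which a particle visits $z$ before time $H$ is at most $C\sum_y\psi(y)b^{-\theta'd(y,z)}$. This is finite, since both factors are in $\ell^2(G)$. Each site has finitely many particles and $H$ is arbitrary, so the proof is complete.
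\end{proof}

\begin{proof}[Proof of the remaining claim in (iii)]
Fix a site $z$, and $\alpha>1$ with $\theta\alpha^2<1/2$. Call $x$ \emph{$n$-rich} if $\eta(x)\ge n^{\alpha n}$. Apply \eqref{e:lower} with $s=4(b+1)n^{-\alpha}$. For large $n$, the particles of an $n$-rich site $x$ visit all of $B(x,n)$ within time $Cn^{1-\alpha}$, except with probability $V(n)\exp(-2^n)$.

Let $n_0$ be large, $n_{j+1}=\lfloor\alpha n_j\rfloor$, and $k_j=\lceil n_j/p_{n_j}\rceil$. Except with probability $e^{-n_0}$, one of the sites $x_2,\dots,x_{k_0+1}$ in the order of discovery is $n_0$-rich. Let $y_0$ be the first of them. Then $T(o,y_0)\le\tau$. Finding $y_0$ exposes at most $k_0+1$ sites, and does not expose the walks of $y_0$.

Suppose that $y_j$ is $n_j$-rich and its walks are unexposed. Expose them, and check that they cover $B(y_j,n_j)$ within time $Cn_j^{1-\alpha}$. If $z$ is in this ball, stop. Otherwise let $w$ be the site at distance $\lfloor n_j/2\rfloor$ from $y_j$ in the direction of $z$. Expose $\eta$ at $k_{j+1}$ new sites of $B(w,\lfloor n_j/2\rfloor)$. There are enough of them, because by \eqref{e:alpha}
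\[
1+\sum_{i\le j+1}k_i\le b^{\theta\alpha^2n_j+o(n_j)}<V(\lfloor n_j/2\rfloor).
\]
Except with probability $e^{-n_{j+1}}$, one of these sites is $n_{j+1}$-rich. Call it $y_{j+1}$. It lies in $B(y_j,n_j)$, and $d(y_{j+1},z)\le d(y_j,z)$.

The distances to $z$ do not increase while $n_j\to\infty$, so the procedure stops unless it fails. As $n_0\to\infty$, the total probability of failure and the total time $C\sum_jn_j^{1-\alpha}$ both tend to zero. Hence $T(o,z)\le\tau$ a.s. This holds for each of the countably many sites $z$, so $\A_\tau=G$ a.s.
\end{proof}

\end{document}
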